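\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\haut}{hAut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sp}{\mathrm{Sp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Fake quaternionic spaces with zero-dimensional tautological ring}
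\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Prigge proved that the tautological ring $R^*(M)$ has Krull dimension zero for all but finitely many smooth manifolds $M\simeq\HP^2$. We show that $\HP^2$ is the only exception, and that its tautological ring is $H^*(\B\Sp(3);\Q)$ modulo nilpotent elements. In contrast, the Krull dimension is positive for every $M\simeq\HP^N$ with $N\geq3$. We also prove Prigge's conjecture on homotopical tautological rings and the $\hat A$-genus.
\end{abstract}

\section{Introduction}

Let $M^d$ be a closed, oriented, smooth manifold. For an oriented smooth $M$-bundle $\pi:E\to B$ with vertical tangent bundle $T_\pi E$, every $c\in H^*(\B\mathrm{SO}(d);\Q)$ gives a \emph{tautological class}
\[\kappa_c=\int_\pi c(T_\pi E)\in H^{|c|-d}(B;\Q).\]
The \emph{tautological ring} $R^*(M)\subset H^*(\B\Diff^+(M);\Q)$ is generated by these classes for the universal bundle. It is finitely generated if $H^*(M;\Q)$ is concentrated in even degrees \cite[Thm A]{RW18}. Upper bounds on its Krull dimension come from relations that hold for the underlying fibration \cite{Gri17,GGRW17,RW18,Ber} and from the family signature theorem. Lower bounds usually come from torus actions \cite{GGRW17,RW18}.

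Prigge \cite{Pri23} combined these relations with a computer calculation and a semicontinuity argument to show that $\Kdim R^*(M)=0$ for all but finitely many $M\simeq\HP^2$. His argument does not identify the exceptions, and he suspected that $\HP^2$ is the only one. He also showed that $2\leq\Kdim R^*(\HP^2)\leq3$. Our main result confirms this suspicion and decides the vanishing question for all fake quaternionic spaces of dimension at least $8$.

\begin{thmL}\label{A}
Let $M$ be a closed smooth manifold homotopy equivalent to $\HP^N$, where $N\geq2$. Then $\Kdim R^*(M)=0$ if and only if $N=2$ and $M$ is not diffeomorphic to $\HP^2$. Moreover, the action of $\Sp(3)$ induces an isomorphism
\[R^*(\HP^2)/\sqrt0\;\cong\;H^*(\B\Sp(3);\Q),\]
so that $\Kdim R^*(\HP^2)=3$.
\end{thmL}

The upper bound used in \cite{Pri23} is the quotient $\overline R(M)$ of a homotopical version of the tautological ring by the relations of the family signature theorem (see Section \ref{homotopical}). Conjecture 5.6 of that paper predicts that $\Kdim\overline R(M)>0$ if $M$ is positively rationally elliptic, satisfies the Halperin conjecture and has $\hat A(M)=0$. We determine exactly when this dimension vanishes.

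\begin{thmL}\label{B}
Let $M$ be a closed, oriented, simply connected smooth manifold of positive dimension that is positively rationally elliptic. Then $\Kdim\overline R(M)=0$ if and only if $M$ has the rational cohomology ring of $\HP^2$ and $|p_1^2[M]|\notin\{4,25,32\}$. In particular, $\hat A(M)=0$ implies $\Kdim\overline R(M)>0$.
\end{thmL}

The main idea is to treat a solution of the signature relations as if it came from a circle action. In Section \ref{weights} we attach weights to each solution and show that they satisfy the fixed point formula for the signature. In Section \ref{solutions} we solve this equation by hand and deduce Theorem \ref{A} for $N=2$. For actual circle actions on $8$-manifolds with three fixed points, the weights were determined by Kustarev \cite{Kus} and Jang \cite{Jan}, and expanding the signature formula as a power series is a standard tool in that subject. Their arguments also use the fixed sets of finite subgroups. These are not available here, and indeed we find five solutions that do not come from $\HP^2$. In Section \ref{higher} we treat $N\geq3$, using a construction of Krannich, Kupers and Randal-Williams \cite{KKRW}, and prove Theorem \ref{B}.

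\section{Preliminaries}

\subsection{Conventions}

Cohomology has rational coefficients unless others are indicated. The Hirzebruch polynomials have the form $L_k=h_kp_k+(\text{decomposables})$ with $h_k\neq0$, and $L_1=p_1/3$, $L_2=(7p_2-p_1^2)/45$. We also use that the coefficients of $p_1p_3$ and $p_2^2$ in $L_4$ and of $p_3^2$ in $L_6$ are non-zero. They are $-71/14175$, $-19/14175$ and $-40247/638512875$.

A simply connected manifold is \emph{positively rationally elliptic} if its total rational homotopy is finite dimensional and $\chi(M)>0$. Its odd cohomology then vanishes, and the degrees of the even generators of its minimal model add up to at most $\dim M$ \cite[\S32]{FHT}.

\subsection{The homotopical tautological ring}\label{homotopical}

We recall the definitions from \cite[\S\S3--4]{Pri23}, which build on \cite{Ber}. Let $\dim M=2n$. The space $\B\haut_0(TM)^{e=e^{\mathrm{fw}}}$ classifies $M$-fibrations with trivial fibre transport, together with an oriented vector bundle on the total space that restricts to $TM$ and whose Euler class is the fibrewise Euler class. By \cite[Lemma 3.5]{Pri23} it is rationally equivalent to the homotopy orbit space
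\begin{equation}\label{orbit}
\Big(\prod_{i=1}^{n-1}\Map(M,K(\Q,4i))_{p_i(M)}\Big)_{h\,\haut_0(M)}.
\end{equation}
In its cohomology, the $\kappa$-classes generate a subring $R^*_{h,0}(M)$, and the $\kappa_{L_k}$ with $4k>2n$ generate the \emph{Hirzebruch ideal} $I_H$. We write
\[\overline R(M)=R^*_{h,0}(M)/(I_H\cap R^*_{h,0}(M)).\]
By the family signature theorem, this ring surjects onto the image of $R^*(M)$ in $H^*(\B\Diff_0(M))$.

\subsection{The Hirzebruch variety}

Fix $\rho\in\C$. Let $\mathcal B=\C[a_8,a_{12},p_{1,0},p_{2,0},p_{2,1},p_{3,0},p_{3,1},p_{3,2}]$ and $f=x^3+a_8x+a_{12}$. In $\mathcal B[x]/(f)$ put
\begin{align*}
e&=3x^2+a_8,& p_2&=\tfrac17(45+\rho^2)x^2+p_{2,1}x+p_{2,0},\\
p_1&=\rho x+p_{1,0},& p_3&=p_{3,2}x^2+p_{3,1}x+p_{3,0},
\end{align*}
and $p_4=e^2$. Let $\int$ be the $\mathcal B$-linear functional that takes the coefficient of $x^2$ in the basis $1,x,x^2$, and let $\kappa_c=\int c$. We denote by $X_\rho\subset\C^8$ the common zero locus of the $\kappa_{L_k}$ with $k>2$.

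Suppose that $M^8$ has the rational cohomology ring of $\HP^2$. We orient $M$ so that $\sign(M)=1$, choose $x\in H^4(M;\C)$ with $\int_Mx^2=1$, and define $\rho$ by $p_1(M)=\rho x$. Thus $\rho^2=p_1^2[M]$. If $M$ is simply connected, then $\mathcal B$ is the complex cohomology of \eqref{orbit}, with the characteristic classes above \cite[Prop.\,3.6]{Pri23}. (The proposition is stated for $M\simeq\HP^2$, but its proof only uses the minimal model.) So $X_\rho$ is the variety of $I_H$. The following lemma is the way $X_\rho$ bounds $R^*(M)$ in \cite{Pri23}, and we recall the argument.

\begin{lem}\label{nilpotent}
A polynomial in the $\kappa$-classes that vanishes on $X_\rho$ is nilpotent in $R^*(M)$.
\end{lem}
\begin{proof}
Let $B\to\B\Diff^+(M)$ be the covering of degree at most two that trivialises the local system $H^4(M)$. It is injective on cohomology. In the Serre spectral sequence of the bundle $E\to B$ we have $0=d_5(x^3)=3x^2d_5(x)$, so $x$ extends to $E$. For a suitable extension, $H^*(E;\C)=H^*(B;\C)[x]/(x^3+a_8x+a_{12})$. The Euler class of $T_\pi E$ is the restriction of the class of the fibrewise diagonal, which gives $e=3x^2+a_8$ (see \cite{Pri19}). Since the local system is trivial, $\kappa_{L_k}=0$ for $k>2$ by the family signature theorem \cite{At69}, \cite[Thm 2.6]{RW22}. We obtain a ring map $\mathcal B/(\kappa_{L_k}:k>2)\to H^*(B;\C)$ preserving $\kappa$-classes, and the Nullstellensatz gives the claim.
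\end{proof}

\section{Weights}\label{weights}

\subsection{Points of the Hirzebruch variety}

A point of $X_\rho$ determines a three-dimensional algebra $A=\C[x]/(f)$, a functional $\int:A\to\C$ and elements $p_i\in A$ such that
\begin{equation}\label{sig}
\sum_{k\geq0}t^{2k}\int L_k=t^4 .
\end{equation}
The pairing $\int uv$ is perfect, and $e$ is characterised by $\int eu=\tr(u)$. We call two points \emph{equivalent} if their data $(A,\int,p_i)$ are isomorphic. Equivalent points give the same value to every $\kappa_c$, and in particular to $\rho^2=\int p_1^2$.

Conversely, any three-dimensional commutative algebra with a perfect functional and elements $p_1,p_2,p_3,p_4=e^2$ satisfying \eqref{sig} arises from a point. Indeed, $\int1=0$, so the conditions $\int x=\tr(x)=0$ and $\int x^2=1$ determine an element $x$ up to sign, and $1,x,x^2$ is a basis. The equations $\int L_1=0$ and $\int L_2=1$ then give $p_1$ and $p_2$ the required form.

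The maximal torus $T^3\subset\Sp(3)$ acts on $\HP^2$ with equivariant cohomology
\[\Q[\tau_1,\tau_2,\tau_3][\bar x]\Big/\prod_j(\bar x-\tau_j^2).\]
At the $j$-th fixed point, the tangent weights are $\tau_j\pm\tau_k$ for $k\neq j$, and $e$ restricts to $\prod_{k\neq j}(\tau_j^2-\tau_k^2)$. Evaluating at $\tau\in\C^3$ gives a point with $\rho^2=4$. We call the points equivalent to these \emph{standard}.

\subsection{A fixed point formula}

Fix a point of $X_\rho$ and write $A=\prod_jA_j$ as a product of local algebras with maximal ideals $\m_j$. Modulo $\m_j$, the polynomial
\[P(\lambda)=\lambda^4-p_1\lambda^3+p_2\lambda^2-p_3\lambda+p_4\]
factors as $\lambda^{r_j}\prod_{w\in W_j}(\lambda-w^2)$. Here $W_j$ is a multiset of $4-r_j$ non-zero complex numbers, the \emph{weights}. They are defined up to sign, and we choose the same sign for equal squares.

By Hensel's lemma, over $A_j$ we have
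\[P=P_0\cdot\prod_{w_i\in W_j}\big(\lambda-(w_i+\eta_i)^2\big),\qquad P_0\equiv\lambda^{r_j}\bmod\m_j,\]
where the $\eta_i$ are nilpotent elements of a finite extension of $A_j$. For each weight $w$, the elementary symmetric functions $\sigma_l(w)$ of the $\eta_i$ with $w_i=w$ lie in $\m_j$. We regard the coefficients of $P_0$ as the Pontrjagin classes $p_l(F_j)\in\m_j$ of a formal fixed component. We put $L(F_j)=\sum_kt^{2k}L_k(p(F_j))\in A_j[t]$ and
\[\int_ju=\int u\prod_i(w_i+\eta_i)\qquad(u\in A_j).\]
The functional $\int_j$ is perfect, because the product is a unit.

If $A_j=\C$, then $e=f'(x)$ is non-zero in $A_j$ and $\int$ takes the value $1/e$ on its unit. Since $p_4=e^2$, we get $r_j=0$ and $\int_j1=\pm1$. Otherwise $e^2=0$ in $A_j$, so $r_j\geq1$ and $p_{r_j}(F_j)=0$.

\begin{lem}\label{fpf}
For independent variables $s$ and $t$,
\begin{equation}\label{fp}
\sum_jt^{-r_j}\int_jL(F_j)\prod_{w_i\in W_j}\coth(sw_i+t\eta_i)=1 .
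\end{equation}
Let $\Gamma\subset\C$ be the group generated by the weights. Then \eqref{fp} remains true if each $sw_i$ is replaced by $s\varphi(w_i)$, for any homomorphism $\varphi:\Gamma\to\Q$ that vanishes on no weight.
\end{lem}
\begin{proof}
For $s=t$, this is \eqref{sig} together with the multiplicativity of the $L$-class. Expand in the nilpotent elements $\eta_i$. The left side becomes a Laurent polynomial in $t$ whose coefficients are polynomials in the functions $\coth(sw_i)$. If $\gamma_1,\gamma_2,\dots$ is a basis of $\Gamma$, then $t,e^{t\gamma_1},e^{t\gamma_2},\dots$ are algebraically independent over $\C$. Hence the identity holds in $\C(\Gamma)[t^{\pm1}]$, where $\C(\Gamma)$ is the fraction field of the group ring. Both claims follow by specialisation.
\end{proof}

We choose $\varphi$ to be non-zero on each of the finitely many non-zero integer combinations of the weights with coefficients in $[-10,10]$. We choose the signs of the weights so that $\varphi(w)>0$. Our conclusions about weights will be linear relations with coefficients in this range, so they lift from $\Q$ to $\Gamma$. \emph{When solving \eqref{fp}, we may therefore assume that the weights are positive rational numbers.}

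Put $z=e^{-2s}$ and
\[C_w=\coth(sw)=\frac{1+z^w}{1-z^w},\qquad S_w=\frac1{\sinh(2sw)}=\frac{2z^w}{1-z^{2w}},\qquad C_W=\prod_{w\in W}C_w.\]
At $s=\pi i/v$, the function $C_w$ has a simple pole if $w$ is a multiple of $v$, and a simple zero if $w$ is an odd multiple of $v/2$. Otherwise it is finite and non-zero there.

\section{Solutions of the signature relations}\label{solutions}

We distinguish three cases according to the roots of $f$.

\subsection{A triple root}

\begin{prop}\label{triple}
If $f=x^3$, then the point is the origin or is standard.
\end{prop}
\begin{proof}
There is one local factor, and $\m^3=0$. Letting $z\to0$ in \eqref{fp} gives $\int_1L(F)=t^r$. So $r$ is even, and $r\in\{2,4\}$.

If $r=4$, then all $p_i$ lie in $\m$ and $p_4=0$. The equations $\kappa_{L_6}=0$, $\kappa_{L_4}=0$ and $\kappa_{L_3}=0$ give in turn $p_{3,1}=0$, $p_{2,1}=0$ and $p_{3,2}=0$. The point is the origin.

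Let $r=2$, with weights $u\leq v$. We have $\int_11=0$, and $p_2(F)=0$ gives $\int_1p_1(F)^2=0$. Hence $p_1(F)\in\m^2$. Choose a generator $\xi$ of $\m$ with $\int_1\xi=0$ and $\int_1\xi^2=1$. Then $L(F)=1+t^2\xi^2$.

Suppose that $u<v$. The terms of order one in $t$ show that $\int_1\eta_i=0$, so we can write $\eta_1=\alpha u\xi$ and $\eta_2=\beta v\xi$. The terms of order two give
\[C_uC_v\big(1+\alpha^2u^2(C_u^2-1)+\beta^2v^2(C_v^2-1)\big)+\alpha\beta uv(C_u^2-1)(C_v^2-1)=1.\]
The pole at $s=0$ gives $\alpha^2+\alpha\beta+\beta^2=0$. The pole at $s=\pi i/v$ gives $\beta=0$ if $v\neq2u$, and $\beta(\beta-\alpha)=0$ if $v=2u$. So $\alpha=\beta=0$ and $C_uC_v=1$, which is absurd.

Thus $u=v$. Let $\epsilon_1,\epsilon_2\in\m[t]$ be the sum and the product of $\tanh(t\eta_1)$ and $\tanh(t\eta_2)$. By the addition formula,
\[\coth(su+t\eta_1)\coth(su+t\eta_2)=1+\frac{(C_u^2-1)(1-\epsilon_2)}{1+C_u\epsilon_1+C_u^2\epsilon_2}.\]
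So \eqref{fp} becomes
\[\int_1(1+t^2\xi^2)(1-\epsilon_2)\big(1-C_u\epsilon_1+C_u^2(\epsilon_1^2-\epsilon_2)+2C_u^3\epsilon_1\epsilon_2+C_u^4\epsilon_2^2\big)=0.\]
The coefficient of $C_u^4$ shows that $\sigma_2(u)\in\m^2$, whence $\epsilon_l=t^l\sigma_l(u)$. The coefficients of $1$, $C_u$ and $C_u^2$ then give $\sigma_2(u)=\xi^2$ and $\sigma_1(u)=\pm\xi$. The point is therefore determined by $u$ up to equivalence. It must be the standard point with $\tau=(u/2,u/2,u/2)$.
\end{proof}

\subsection{Three simple roots}

\begin{prop}\label{simple}
If $f$ has three distinct roots, then the point is standard.
\end{prop}
\begin{proof}
The point is determined by the multisets $W_1,W_2,W_3$ of four weights each and by the signs $\int_j1$. Letting $z\to0$, we see that exactly one sign is negative. After renumbering, \eqref{fp} reads
\begin{equation}\label{three}
C_{W_1}+C_{W_2}=C_{W_3}+1 .
\end{equation}

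\emph{The smallest weights.} We have $C_W\equiv1+2\sum_{w\in W}\sum_{l\geq1}z^{lw}$ modulo $4$. Hence $W_1+W_2-W_3=2D$ for a multiset $D$ with integer, possibly negative, multiplicities. Let $a=\min W_1$ and $b=\min W_2$ have multiplicities $\mu$ in $W_1$ and $\nu$ in $W_2$. Rewrite \eqref{three} as
\[C_{W_3}(C_D^2-1)=(C_{W_1}-1)(C_{W_2}-1).\]
This shows that the smallest element of $D$ is $c=a+b$, with multiplicity $\mu\nu$.

\emph{The largest weight.} Let $w$ be the largest weight and $s_0=\pi i/2w$. The value $C_{W_j}(s_0)=\prod_{v\in W_j}\cot(\pi v/2w)$ is zero if $w\in W_j$, and positive otherwise. In the second case it is congruent to $1$ modulo a prime above $2$. This is because $(1+\zeta)/(1-\zeta)=1+2\zeta/(1-\zeta)$, and $1-\zeta$ has smaller valuation than $2$ for a root of unity $\zeta\neq\pm1$. So by \eqref{three}, $w$ lies in exactly two of the $W_j$, and by positivity one of them is $W_3$. We may assume that the other is $W_1$. Then
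\begin{equation}\label{cot}
\prod_{v\in W_2}\cot(\pi v/2w)=1 .
\end{equation}
The function $\theta\mapsto\prod_{v\in W_2}\cot(\theta v)$ has negative derivative at $\pi/2w$. So $C_{W_3}-C_{W_1}=C_{W_2}-1$ has a simple zero at $s_0$, and $w$ has multiplicity one in $W_1$ or in $W_3$. Its multiplicity in the other is odd. It is not three, as that would give a pole of order at least two at $2s_0$ which the other terms cannot cancel.

It follows that $c<w$ and $W_3=\{a,b,y,w\}$ for some $y<w$. Since $W_1+W_2$ contains $\{a,b,w\}$, the multiplicities of $\{y\}+2D$ are non-negative, and hence so are those of $D$. Write $D=\{c',c''\}$. Then $W_1$ consists of $a$, $w$ and two members of $\{y,c',c',c'',c''\}$. Up to exchanging $c'$ and $c''$, this leaves three cases. We abbreviate $\ch v=\cosh(sv)$ and $\sh v=\sinh(sv)$.

\emph{Case 1: $W_1=\{a,w,y,c'\}$ and $W_2=\{b,c',c'',c''\}$, with $y\neq c''$.} Equation \eqref{three} becomes
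\[C_aC_yC_w\sh(c'-b)=\ch(c'-b)+\frac{\ch b\,\ch c'}{\sh^2c''}.\]
The right side is regular at $\pi i/w$, so $\{a,y\}=\{v,v'\}$ with $v=w/2$. Now $c''\neq v$, because $c''>a$ and $c''\neq y$. So the right side is also regular at $\pi i/v$, where $C_vC_w$ has a double pole. This forces $v'\in\{v/2,3v/2\}$ and $c'-b=v$. The poles at $s=0$ then give $(c'')^2=2vv'\in\{v^2,3v^2\}$. This is impossible, as $c''/v$ is rational and different from $1$.

\emph{Case 2: $W_1=\{a,w,c',c'\}$ and $W_2=\{b,y,c'',c''\}$, with $c'\neq c''$ and $y\neq c'$.} Here $\mu=\nu=1$, so $b<y$. Let $q=\max(c',c'')>c$. Put $(\alpha,\alpha',\beta,\beta')=(a,w,b,y)$ if $q=c'$, and $(\alpha,\alpha',\beta,\beta')=(b,y,a,w)$ if $q=c''$. Equation \eqref{three} becomes
\begin{equation}\label{case2}
\ch(w-a)\ch(y-b)=\frac{\ch\alpha\,\ch\alpha'\,\sh\beta\,\sh\beta'}{\sh^2q}+\frac{\ch\beta\,\ch\beta'\,\sh\alpha\,\sh\alpha'}{\sh^2c}.
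\end{equation}
At $s=0$ we get $\beta\beta'/q^2+\alpha\alpha'/c^2=1$. Hence $\alpha\alpha'<c^2<q^2$ and $\beta\beta'<q^2$. Since there is no pole at $\pi i/q$, at least two of the following hold:
\begin{itemize}
\item[(i)] $\alpha=q/2$;
\item[(ii)] $\alpha'$ is an odd multiple of $q/2$;
\item[(iii)] $\beta'$ is a multiple of $q$, and so $\beta'\geq2q$, because $\beta'\neq q$.
\end{itemize}

We claim that (i) and (ii) hold. We may assume (iii). Then $w\geq2q\geq2c''$, so \eqref{cot} gives $b+y\geq w$, with equality if $w=2c''$. If (ii) holds, then $w-y$ is a positive multiple of $q/2$. If (i) holds, then $\alpha'<2q\leq w$, so $\alpha=b$. In both cases $b\geq q/2$, and hence $y<2q$. Therefore $\beta'=w$ and $q=c''$. From $w\leq b+y<3q$ we get $w=2q$, and so $b+y=2q$. Now (i) and (ii) are equivalent, which proves the claim.

As $\alpha<\alpha'<2q$, we find $\alpha'=3q/2$ and $3q^2/4<c^2<q^2$. At $\pi i/c$, the first fraction in \eqref{case2} is regular. The factors $\ch\beta$, $\sh\alpha$ and $\sh\alpha'$ do not vanish there, since $\beta<c/2$ and $\alpha<c<\alpha'<2c$. So the second fraction has a pole, a contradiction.

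\emph{Case 3: $W_1=\{a,w,c,q\}$ and $W_2=\{b,y,c,q\}$, where $D=\{c,q\}$.} Since $(C_uC_v-1)/(C_uC_v+1)=\ch(v-u)/\ch(v+u)$, equation \eqref{three} becomes
\[\ch(q-c)\ch(w+a)\ch(y+b)=\ch(q+c)\ch(w-a)\ch(y-b).\]
Comparing zeros gives $\{q-c,w+a,y+b\}=\{q+c,w-a,y-b\}$ as multisets. Write this multiset as $2\tau_1>2\tau_2>2\tau_3\geq0$. Then $\{c,q\}=\{\tau_1\pm\tau_3\}$, while $\{a,w\}$ and $\{b,y\}$ are $\{\tau_1\pm\tau_2\}$ and $\{\tau_2\pm\tau_3\}$ in some order. These are the weights and signs of the standard point given by $\tau$.
\end{proof}

\subsection{A double root}

This case rests on the following lemma. In the table, the $c_w$ are listed in increasing order of $w$.

\begin{lem}\label{list}
Let $U$ and $W$ be multisets of four and three positive rational numbers such that
\begin{equation}\label{E}
C_U=1+C_W\sum_wc_wS_w
\end{equation}
for constants $c_w$ indexed by the distinct members of $W$. Then either $U=\{u,u,v,v\}$ and $W=\{u,v,|u\pm v|\}$, or up to scaling $(U,W)$ is one of the following five solutions.
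\[\begin{array}{c|c|c|c}
U&W&(c_w)&\big(\sum_Uu^2-\sum_Ww^2\big)^2\big/\prod_Uu\\[2pt]\hline
1,1,1,2&1,1,2&3,-2&1/2\\
1,1,2,4&1,1,2&2,-3&32\\
1,1,1,1&1,2,2&4,8&25\\
1,1,2,2&1,2,4&2,2,4&121/4\\
1,3,4,6&1,2,3&1,-1,-1&32
\end{array}\]
\end{lem}
\begin{proof}
Put $Y=C_1^2$. The five rows are checked with $S_w=(C_w^2-1)/2C_w$ and the multiple angle formulas. Both sides of \eqref{E} equal, respectively,
\[\frac{Y(Y+1)}2,\quad\frac{Y^2+6Y+1}8,\quad Y^2,\quad\frac{(Y+1)^2}4,\quad\frac{(Y^2+6Y+1)(Y^2+14Y+1)}{8(3Y+1)^2}.\]
The pairs in the first alternative satisfy \eqref{E} as well. They are the weights of $\HP^2$ for $\tau_1=\tau_2$ (see the proof of Proposition \ref{double}).

Now take any solution and scale it so that $\min(U\cup W)=1$. Let $m_j$ and $k_j$ be the multiplicities of $j$ in $U$ and in $W$, and put $c_j=0$ for $j\notin W$. Equation \eqref{E} says that
\begin{equation}\label{E'}
\frac{C_U-1}{2C_W}=\sum_wc_w(z^w+z^{3w}+z^{5w}+\cdots).
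\end{equation}
We use four consequences.
\begin{itemize}
\item[(a)] The $c_j$ are integers, and reduction modulo $2$ gives $m_j\equiv c_j+c_{j/2}$. The coefficients of $z$ and $z^2$ give $c_1=m_1$, so that $k_1\geq1$, and $m_2-c_2=m_1(2k_1-m_1)$.
\item[(b)] Let $(U^0,W^0)$ be another solution of \eqref{E}, of any size, that agrees with $(U,W)$ below some $y>1$. Write $\Delta$ for differences. Expanding \eqref{E'} up to $z^{y+1}$ gives $\Delta c_j=\Delta m_j$ for $j<y+1$, and
\[\Delta c_{y+1}=\Delta m_{y+1}+2(m_1-k_1)\Delta m_y-2m_1\Delta k_y.\]
\item[(c)] If $C_U$ has a pole at $\pi i/v$, then some member of $W$ is a multiple of $v$. This holds because $C_wS_w=1/(2\sinh^2(sw))$.
\item[(d)] The poles at $s=0$ give $2\prod_Ww\big/\prod_Uu=\sum_wc_w/w$.
\end{itemize}
If $k_1=3$, then $m_1=c_1\neq0$, and (a) gives $m_2\geq5$. So $k_1\leq2$.

\emph{Step 1: $W=\{1,1,2\}$.} The right side of \eqref{E} is $1+c_1(Y^2-1)/4+c_2(Y-1)^2/8$. So $U$ consists of integers, and $C_U$ has no poles outside $\pi i\Z$. The points $\pi i/q$ with $q$ odd show that $U$ consists of powers of $2$. The point $\pi i/2^{l+1}$ shows that at most half of its members divisible by $2^l$ are divisible by $2^{l+1}$. Hence $U$ is $\{1,1,1,1\}$, $\{1,1,2,2\}$, or as in the first two rows. From now on, $W\neq\{1,1,2\}$.

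\emph{Step 2: $m_1\geq3$.} By (a), either $W=\{1,1,w\}$ and $m_1=4$, or $W=\{1,2,w\}$, in both cases with $w>1$. By the congruence in (a), $U$ consists of powers of $2$. The number $w$ is an integer, since otherwise the smallest non-integral exponent on the left of \eqref{E'} would be $w+1$. The coefficient of $z^3$ now gives
\[c_3=8,\qquad c_3=16-8k_2,\qquad c_3=4+4m_2-6k_2\]
for $(m_1,k_1)=(4,2)$, $(4,1)$ and $(3,1)$, respectively. But $c_3=0$, because $C_U$ has no pole at $\pi i/3$. This leaves only the third row.

\emph{Step 3: $m_1\leq2$ and $W=\{1,1,w\}$.} By (a), $m_2=m_1(4-m_1)$, so $m_1\neq2$. If $m_1=1$, then $U=\{1,2,2,2\}$, and only the left side of \eqref{E} has a pole at $\pi i/2$. If $m_1=0$, apply (b) to $(\emptyset,W)$. It gives $\min U=w$ and $m_{w+1}=4m_w$, which is too large.

\emph{Step 4: $m_1\leq2$ and $W=\{1,y,w\}$ with $1<y\leq w$.} We compare with the solution $(U^0,\{1\})$, where $U^0=\emptyset$, $\{1,2\}$ or $\{1,1\}$ for $m_1=0$, $1$ or $2$. Applying (b) at the first difference shows that the two solutions agree below $y$. Hence $c_y=\Delta m_y$ and
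\begin{equation}\label{rec}
c_{y+1}=m_{y+1}+2(m_1-1)c_y-2m_1k_y .
\end{equation}
Let $b=\min U$, which lies in $W$. Suppose that $b=w>y$. Then (b) applied to $(\emptyset,W)$ gives $m_{w+1}=2m_w$, so $C_U$ has a pole at $\pi i/(w+1)$, contrary to (c). Thus $b\in\{1,y\}$.

If $c_{y+1}=0$, then \eqref{rec} leaves two possibilities:
\begin{equation}\label{two}
U=\{1,1,y,y\}\text{ and }k_y=1,\qquad\text{or}\qquad U=\{b,u,y+1,y+1\}\text{ and }m_b=c_b=1 .
\end{equation}

\emph{Step 4a: $w\neq y+1$.} Then $c_{y+1}=0$. If $U=\{1,1,y,y\}$, compare with the solution $(U,\{1,y,y+1\})$. By (b), $\Delta c_{v+1}=\pm4$ for $v=\min(w,y+1)$. This forces $w=y+2$ and $c_w=4$. Now (d) gives $y=2$, which is the fourth row.

In the second case of \eqref{two}, $C_U$ has a pole at $\pi i/(y+1)$, so $w\geq2y+2$ by (c). The congruence in (a) gives $u=2b$ or $(b,y,u)=(1,2,4)$. At $\pi i/w$, the function $C_U$ is regular and $C_W$ has a pole. So $\sum_vc_vS_v$ vanishes there, and in particular $c_w=0$. If $u=2b$, this sum is $S_b$, which has no zeros. Otherwise it is $S_1-S_2$, which forces $w=6$. But then $U=\{1,3,3,4\}$ gives a pole at $\pi i/4$, contrary to (c).

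\emph{Step 4b: $w=y+1$.} If $c_w\neq0$, then the right side of \eqref{E} has a double pole at $\pi i/w$. Together with \eqref{two}, this shows that either $U=\{1,1,y,y\}$, which is allowed, or $U=\{b,u,jw,j'w\}$ for integers $j,j'$. In the second case, the congruence in (a) shows that $\{b,u\}$ is one of the five pairs listed below. It also shows that $\{j,j'\}=\{1,2\}$ if $j\neq j'$. If $j=j'$, then $j=1$ by (c). So $m_w\in\{1,2\}$ and $jj'=2/m_w$, and (d) becomes
\[\frac{m_wy}{bu}=c_1w+\frac{c_yw}{y}+c_w.\]
With the values given by \eqref{rec}, this equation reads as follows.
\[\begin{array}{c|c|c}
\{b,u\}&(c_1,c_y,c_w)&\text{equation}\\\hline
\{1,1\}&(2,0,m_w-4)&(m_w-2)(y-1)=0\\
\{y,y\}&(0,2,m_w-4)&(m_w-2)(y-1)=0\\
\{1,2\}&(1,0,m_w-2)&(m_w-2)y/2=m_w-1\\
\{y,2y\}&(0,1,m_w-2)&(m_w-2)/(2y)=m_w-1\\
\{1,4\},\ y=2&(1,-1,m_w-2)&m_w=1
\end{array}\]
The first two lines give the first alternative of the lemma. The next two have no solutions, and the last gives the fifth row.
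\end{proof}

\begin{prop}\label{double}
If $f$ has a double root and a simple root, then the point is standard, or it belongs to one of five one-parameter families. These families all exist. On them, $\kappa_{ep_1}\neq0$ and $\rho^2$ takes the values in the last column of Lemma \ref{list}.
\end{prop}
\begin{proof}
Write $A=A_1\times\C$, where $\m_1^2=0$. Let $W$ and $U$ be the weights of the two factors, and put $r=r_1$ and $\varepsilon=\int_21$. With $g=\log\coth$, we have
\begin{gather*}
L(F_1)\prod_i\coth(sw_i+t\eta_i)=C_W\Big(1+\sum_{l\geq1}t^l\lambda_l\Big),\\
\lambda_l=h_{l/2}\,p_{l/2}(F_1)+\frac{(-1)^{l-1}}{(l-1)!}\sum_wg^{(l)}(sw)\,\sigma_l(w),
\end{gather*}
where the first term of $\lambda_l$ is absent for odd $l$. So \eqref{fp} says that $\int_11=0$, that $\lambda_l=0$ for $l\neq r$, and that
\begin{equation}\label{dbl}
C_W\int_1\lambda_r=1-\varepsilon C_U .
\end{equation}
For fixed $l$, the functions $1$ and $g^{(l)}(sw)$ are linearly independent. Hence $U$, $W$ and $\varepsilon$ determine the point up to equivalence. The right side of \eqref{dbl} has a pole of order four at $s=0$, so some $\sigma_r(w)$ is non-zero. Thus $r\leq|W|=4-r$.

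If $r=2$, then $W=\{w,w\}$. Put $Y=C_w^2$, so that $g''(sw)=Y-Y^{-1}$. Then \eqref{dbl} gives $C_U=\gamma_2Y^2+\gamma_1Y+\gamma_0$ with $\gamma_0+\gamma_2=\varepsilon$. This polynomial equals $1$ at $Y=1$. Its roots are real and non-positive, because the zeros of $C_U$ lie on the imaginary axis. So the $\gamma_i$ are non-negative with sum $1$. It follows that $\varepsilon=1$ and $\gamma_1=0$, and then $\gamma_0=0$. Thus $U=\{w,w,w,w\}$, and the point is standard with $\tau=(0,0,w)$.

If $r=1$, then letting $z\to0$ gives $\varepsilon=1$. So \eqref{dbl} is \eqref{E}, with $c_w=2\int_1\sigma_1(w)$. The first alternative of Lemma \ref{list} is the standard point with $\tau_1=\tau_2=(u\pm v)/2$ and $\tau_3=(u\mp v)/2$.

Conversely, scale the weights in a row of the table by any non-zero complex number. The formulas above then define data $(A,\int,p_i)$ satisfying \eqref{sig}, and hence a point. Let $\pi_U$ and $\pi_W$ be the sums of the squares of the weights. Then $\kappa_{ep_1}=\tr(p_1)=\pi_U+2\pi_W\neq0$. Since $\int1=\int p_1=0$ and $(p_1-\pi_W)^2$ vanishes in $A_1$, we also get
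\[\rho^2=\int(p_1-\pi_W)^2=\frac{(\pi_U-\pi_W)^2}{\prod_Uu}.\qedhere\]
\end{proof}

\subsection{Fake quaternionic planes}

Propositions \ref{triple}, \ref{simple} and \ref{double} determine the exceptional values in \cite[Thm 4.5]{Pri23}.

\begin{thm}\label{algebraic}
If $\rho^2=4$, then every point of $X_\rho$ is standard. If $\rho^2\in\{\frac12,25,\frac{121}4,32\}$, then $X_\rho$ is a curve on which $\kappa_{ep_1}$ does not vanish identically. For all other $\rho\in\C$, the variety $X_\rho$ consists of the origin.\qed
\end{thm}

\begin{thm}\label{planes}
If $M\simeq\HP^2$ is not diffeomorphic to $\HP^2$, then $\Kdim R^*(M)=0$. For $\HP^2$ itself,
\[R^*(\HP^2)/\sqrt0=\Q[\kappa_{ep_1},\kappa_{ep_1^2},\kappa_{ep_1^3}]\cong H^*(\B\Sp(3)).\]
\end{thm}
\begin{proof}
By \cite[Cor.\,B and Thm 1.3]{KS07}, the number $p_1^2[M]$ has the form $4(2l+1)^2$ with $l\in\Z$, and it determines the diffeomorphism type of $M$. So if $M\not\cong\HP^2$, then $\rho^2\geq36$ and $X_\rho$ is the origin. By Lemma \ref{nilpotent}, every element of positive degree in $R^*(M)$ is nilpotent.

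Now consider the map $R^*(\HP^2)\to H^*(\B\Sp(3))=\Q[\tau_1^2,\tau_2^2,\tau_3^2]^{\Sigma_3}$. An element of its kernel vanishes at all standard points. It is therefore nilpotent by Theorem \ref{algebraic} and Lemma \ref{nilpotent}. At the $j$-th fixed point, $p_1$ restricts to $\ell_j=2\tau_j^2+2\sum_k\tau_k^2$, so $\kappa_{ep_1^i}$ maps to $\sum_j\ell_j^i$. The substitution $\tau_j^2\mapsto\ell_j$ is linear, invertible and $\Sigma_3$-equivariant. Hence the power sums with $i=1,2,3$ freely generate the target.
\end{proof}

\begin{rem}
The nilradical of $R^*(\HP^2)$ is not zero: by \cite[Remark 1]{KKRW} the ring has rank at least two in degree four, while $H^4(\B\Sp(3))$ has rank one.

The proof also gives $\Kdim R^*(M)=0$ for every $M$ with the rational cohomology ring of $\HP^2$ and $|p_1^2[M]|\notin\{4,25,32\}$. For the values $25$ and $32$ it gives $\Kdim R^*(M)\leq1$, and we do not know whether equality holds. A similar extra curve appears in the upper bound for $\C P^2$ in \cite{RW18}, and Baraglia \cite{Bar} removed it using gauge theory.
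\end{rem}

\section{Higher dimensions and the $\hat A$-genus}\label{higher}

\subsection{Diffeomorphisms with disjoint supports}

The next proposition gives a lower bound that needs no group action. We carry out the construction of \cite{KKRW} inside a submanifold that can be displaced from itself, and then take disjoint copies. This last device goes back to Miller \cite{Mil86}. For the non-vanishing of $\kappa$-classes on bundles over spheres, see also \cite{Fre}.

\begin{prop}\label{disjoint}
Let $M$ be a closed, $3$-connected smooth manifold of dimension $4N$. If $p_i(M)\neq0$ for some $0<i<N/2$, then $\Kdim R^*(M)\geq1$.
\end{prop}
\begin{proof}
Take $i$ minimal, so that $L_i(M)\neq0$ and $L_k(M)=0$ for $0<k<i$. Let $V\subset M$ be a smooth regular neighbourhood of the $4i$-skeleton of a triangulation. It is $3$-connected, and $L_i(M)$ restricts non-trivially to it. Choose $u\in H^{4N-4i}(V,\partial V)$ such that $uL_i(M)=\omega$ is the orientation class. Let $\iota\in H^4(S^4)$ be the generator.

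The normal invariants of $D^4\times V$ relative to the boundary form the group $[S^4\wedge V/\partial V,G/O]$. Rationally, the $L$-class identifies this group with $\bigoplus_k\widetilde H^{4k}(S^4\wedge V/\partial V)$. So for some $\lambda\neq0$ there is a normal invariant that multiplies the tangential $L$-class by $1+\lambda\iota(u-\omega)$. Its surgery obstruction is $\frac\lambda8\int_V(u-\omega)L(V)=0$. It therefore comes from the structure set of $D^4\times V$, and this gives an element of $\pi_4(\B\widetilde\Diff_\partial(V))$.

A multiple of this block bundle is a smooth bundle, by the argument of \cite[Lemma]{KKRW}. Namely, since $V$ is $3$-connected, the map
\[\widetilde\Diff_\partial(D^{4N})/\Diff_\partial(D^{4N})\longrightarrow\widetilde\Diff_\partial(V)/\Diff_\partial(V)\]
is $4$-connected by Morlet's lemma of disjunction \cite[Cor.\,3.2]{BLR}. The source has $\pi_3\otimes\Q=0$, because groups of homotopy spheres are finite and $\pi_3(\B\Diff_\partial(D^{4N}))\otimes\Q=0$ \cite[Thm 4.1]{RW17}. So the obstruction to lifting is torsion.

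After replacing $\lambda$ by a multiple and extending by the identity, we obtain a smooth $M$-bundle $E\to S^4$ with structure group $\Diff_\partial(V)$. It is fibre homotopy trivial, and
\[L(T_\pi E)=L(M)\big(1+\lambda\iota(u-\omega)\big)=L(M)+\lambda\iota u.\]
Hence $\kappa=\kappa_{L_iL_{N-i+1}}\in R^4(M)$ takes the value $\lambda\iota$ on this bundle.

The manifold $V$ can be isotoped into any neighbourhood of its spine, which has dimension $4i<\frac12\dim M$. By general position, for every $q$ there are $q$ disjoint embeddings $V\to M$, each isotopic to the inclusion. They induce a map
\[(S^4)^q\longrightarrow\B\Diff_\partial(V)^q\longrightarrow\B\Diff^+(M),\]
under which $\kappa$ pulls back to $\lambda(\iota_1+\dots+\iota_q)$. So $\kappa^q\neq0$ for all $q$.
\end{proof}

\begin{lem}\label{wu}
If $M\simeq\HP^N$ with $N\geq3$, then $p_i(M)\neq0$ for some $0<i<N/2$.
\end{lem}
\begin{proof}
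Suppose not. These classes then vanish integrally, as $H^*(M;\Z)$ is torsion free. The Stiefel--Whitney classes and the Pontrjagin classes modulo $3$ are homotopy invariants \cite[\S\S11, 19]{MS}. So for a suitable generator $x$,
\[w(M)=(1+x)^{N+1},\qquad p(M)\equiv(1+x)^{2N+1}\pmod 3.\]
Let $3^a$ and $2^b$ be the exact powers of $3$ and $2$ dividing $2N+1$ and $N+1$, respectively.

The binomial coefficient $\binom{2N+1}{3^a}$ is prime to $3$, so $3^a\geq N/2$. The cofactor $(2N+1)/3^a$ is then less than $5$ and prime to $6$. Hence $2N+1=3^a$.

If $i=2^b<N/2$, then $w_{4i}$ is the first non-zero Stiefel--Whitney class. Wu's formula for Pontrjagin classes modulo $4$ \cite{Tho60} then gives $p_i\equiv2w_{4i}\neq0$. So $2^b\geq N/2$, and hence $N+1=2^b$.

Thus $3^a+1=2^{b+1}$ is divisible by $8$, which is impossible.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{planes}, Proposition \ref{disjoint} and Lemma \ref{wu}. We do not determine the exact Krull dimension for $N\geq3$.

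\subsection{Homotopical tautological rings and the $\hat A$-genus}

To bound $\Kdim\overline R(M)$ from below, we deform the Pontrjagin classes on a trivial fibration. Let $\gamma$ be a variable of degree two.

\begin{lem}\label{deform}
Let $\dim M=2n$. Suppose that $p_1,\dots,p_{n-1}\in\C[\gamma]\otimes H^*(M;\C)$ have degrees $4,\dots,4n-4$ and reduce to the Pontrjagin classes of $M$ at $\gamma=0$. Put $e=e(M)$, $p_j=0$ for $j\geq n$, and $\kappa_c=\int_Mc\in\C[\gamma]$. If $\kappa_{L_k}=0$ whenever $4k>2n$, and some $\kappa_c$ of positive degree is non-zero, then $\Kdim\overline R(M)>0$.
\end{lem}
\begin{proof}
Restrict \eqref{orbit} to the product of mapping spaces. Over this product the fibration is trivial, so the Euler class is $e(M)$ and $p_n=e(M)^2=0$. The cohomology of the product is freely generated by the K\"unneth components of positive degree of the universal classes $p_i$. So the given classes define a graded ring map to $\C[\gamma]$ that preserves $\kappa$-classes and annihilates $I_H$. Thus $\overline R(M)$ has a homogeneous element of positive degree that is not nilpotent.
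\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\dim M=2n$. We may prescribe the $L$-classes in place of the Pontrjagin classes, provided that the resulting $p_j$ vanish for $j\geq n$.

(i) Let $n=1$, or let $n=2$ and $\sign(M)\neq0$. Ellipticity gives $b_2\leq2$. So up to orientation, $M$ has the homotopy type and the Pontrjagin classes of $S^2$, $\C P^2$ or $\C P^2\#\C P^2$. By \eqref{orbit}, it has the same ring $\overline R$. These manifolds have torus actions with a non-empty finite fixed set, so $\Kdim\overline R(M)>0$ by \cite[Cor.\,B]{RW18}.

(ii) Let $n\geq2$ and $\sign(M)=0$, which includes all odd $n$. Put $p=p(M)(1+\gamma^2)$. Then $p_j=0$ for $j\geq n$; for $n=2$ this uses $p_1(M)=0$. We have $\int_ML=\sign(M)\,\gamma/\tanh\gamma=0$ and $\kappa_{ep_1}=\chi(M)\gamma^2\neq0$. So Lemma \ref{deform} applies.

(iii) Let $n\geq6$ and $\sign(M)\neq0$. Choose $u\in H^n(M)$ with $u^2\neq0$, and $a\in\{1,2\}$ such that $n+2a=4k$ for an integer $k$. Put $L=L(M)+\gamma^au$. Since $u^3=0$, the $p_j$ have degree at most $2a$ in $\gamma$. So they vanish for $j>n/2+2$, and in particular for $j\geq n$. We have $\int_ML=\sign(M)$ and $\kappa_{L_k^2}=\gamma^{2a}\int_Mu^2\neq0$.

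(iv) Let $n=4$ and $b_2>0$. Choose $v\in H^2(M)$ and $v'\in H^6(M)$ with $\int_Mvv'=1$, and put
\[p_1=p_1(M)+\gamma v,\qquad p_2=p_2(M)+\gamma v',\qquad p_3=\delta\gamma^2vv'+\delta'\gamma^3v'.\]
The class $L_k$ lies in $\C[\gamma]\otimes H^{\geq2k}(M;\C)$, so $\kappa_{L_k}=0$ for $k\geq5$. The coefficients of $p_3$ in $L_3$ and of $p_1p_3$ in $L_4$ are non-zero. So we can choose $\delta$ and $\delta'$ such that $\kappa_{L_3}=\kappa_{L_4}=0$. Finally, $\kappa_{p_1p_2}=\gamma^2$.

(v) Let $n=4$, $b_2=0$, $b_4\geq2$ and $\sign(M)\neq0$. Ellipticity gives $b_4=2$. Then $p_1(M)\neq0$, since otherwise $7$ would divide $\sign(M)$. As the isotropic vectors span $H^4(M;\C)$, there is a class $u$ with $u^2=0$ and $uL_1(M)\neq0$. Put $L=L(M)+\gamma^2u$. The $p_j$ have degree at most two in $\gamma$, so they vanish for $j\geq4$. We have $\int_ML=\sign(M)$ and $\kappa_{L_1L_2}\neq0$.

In the remaining case, $M$ has the rational cohomology ring of $\HP^2$. Orient it so that $\sign(M)=1$. Then $\Kdim\overline R(M)=0$ if and only if all $\kappa$-classes of positive degree vanish on $X_\rho$. Since $\rho^2=p_1^2[M]$ is an integer, Theorem \ref{algebraic} shows that this fails exactly for $\rho^2\in\{4,25,32\}$. The last assertion follows because here $\hat A(M)=(\rho^2-4)/896$.
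\end{proof}

\end{document}
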